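# Convergence in Wasserstein Distance for Empirical Measures of Brownian Motions on Liouville Quantum Gravity Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma\in(0,2)$. Let $M$ be the $\gamma$-Liouville quantum gravity (LQG) sphere, or a smooth planar domain carrying the $\gamma$-LQG metric and measure $\mu$, and let $d$ be its Hausdorff dimension. Let $\mu_t$ be the empirical measure of the Liouville Brownian motion, killed at the hitting time $\tau$ of $\partial M$. We prove that almost surely, for every initial distribution charging the interior,
$$\lim_{t\to\infty}t\,\mathbb E\big[\mathbb W_d(\mu_t,\mu_0)^d\,\big|\,T<\tau\big]=\kappa\sum_{m=1}^\infty\frac2{(\lambda_m-\lambda_0)^2}\quad\text{uniformly in }T\ge t,$$
where $\mu_0=\phi_0^2\mu$ is the quasi-ergodic distribution, $\lambda_m$ are the eigenvalues, and $\kappa\in(0,\infty)$ is deterministic. We identify the limit law, and show that any other exponent gives the limit $0$ or $\infty$. The main step is to prove that $\mathbb W_d^d$ linearizes to $\kappa$ times the squared $H^{-1}$ norm. Thus the infinitesimal form of Otto's calculus holds on LQG surfaces, including the Brownian sphere, where $d=4$.

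## 1 Introduction

Let $\gamma\in(0,2)$, and let $d=d_\gamma>2$ be the Hausdorff dimension of the $\gamma$-LQG metric [14], whose normalization we fix once and for all. Let $(M,D,\mu)$ be one of the following random metric measure spaces.

* **(S)** The unit-area $\gamma$-quantum sphere [9], conformally parametrized by the unit sphere of $\mathbb R^3$.
* **(D)** The closure of a bounded smooth domain in $\mathbb C$, with the restrictions of the LQG metric and measure of a whole-plane Gaussian free field (GFF) plus a continuous function.

The symbols $|x-y|$, $B(x,r)$, $\nabla$ and $\mathrm dx$ refer to the Euclidean or round geometry. Let $X_t$ be the Liouville Brownian motion [3, 12, 13], killed at $\tau:=\inf\{t\ge0:X_t\in\partial M\}$. Its generator $L$ is associated with the form $\int|\nabla u|^2\mathrm dx$ in $L^2(\mu)$.

Let $\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $-L$, with orthonormal eigenfunctions $\phi_m$, and put
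$$\mu_0:=\phi_0^2\mu,\qquad \hat\phi_m:=\phi_m/\phi_0,\qquad \mu_t:=\frac1t\int_0^t\delta_{X_s}\,\mathrm ds .$$
In case (S) we have $\tau=\infty$, $\lambda_0=0$ and $\mu_0=\mu$. Write $\mathscr P_0$ for the probability measures charging $M^\circ:=M\setminus\partial M$. Given the surface, $\mathbb E^\nu$ is the expectation for the diffusion started from $\nu$. We compare $\mu_t$ with $\mu_0$ in the Wasserstein distances of the LQG metric,
$$\mathbb W_p(\nu_1,\nu_2):=\inf_{\pi\in\mathscr C(\nu_1,\nu_2)}\Big(\int D(x,y)^p\,\pi(\mathrm dx,\mathrm dy)\Big)^{1/p},\qquad p\ge1,$$
where $\mathscr C(\nu_1,\nu_2)$ is the set of couplings.

On compact Riemannian manifolds of dimension at most three, with empty or convex boundary, $t\,\mathbb E[\mathbb W_2(\mu_t,\mu_0)^2]$ converges to $\sum_{m\geq1}2(\lambda_m-\lambda_0)^{-2}$. This is due to Wang and Zhu [29] for conservative diffusions, and to Wang [27] for killed diffusions conditioned to survive. See [19, 26] for higher dimensions and [28] for a survey. The formula rests on the linearization of $\mathbb W_2$ to the $H^{-1}$ norm [1, 22], which uses the fact that the distance is the intrinsic metric of the Dirichlet form.

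On an LQG surface this link between the distance and the diffusion is missing. Energy measures are singular with respect to $\mu$, and the intrinsic metric of the Dirichlet form vanishes identically [13]. We show that the spectral formula holds nevertheless, provided the exponent $2$ is replaced by the Hausdorff dimension.

**Theorem 1.1.** *There is a deterministic constant $\kappa=\kappa_\gamma\in(0,\infty)$ such that, for almost every realization of $(M,D,\mu)$, the following hold for all $\nu\in\mathscr P_0$.*

1. *Uniformly in $T\ge t$,*
$$\lim_{t\to\infty}t\,\mathbb E^\nu\big[\mathbb W_d(\mu_t,\mu_0)^d\,\big|\,T<\tau\big]=\kappa\sum_{m=1}^\infty\frac2{(\lambda_m-\lambda_0)^2}<\infty .$$
2. *For any choice of $T=T(t)\ge t$, the law of $t\,\mathbb W_d(\mu_t,\mu_0)^d$ under $\mathbb P^\nu(\cdot\,|\,T<\tau)$ converges to that of $\kappa\sum_{m\ge1}2\xi_m^2(\lambda_m-\lambda_0)^{-2}$, where the $\xi_m$ are independent standard normal variables.*
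3. *Uniformly in $T\ge t$, the quantity $t\,\mathbb E^\nu[\mathbb W_p(\mu_t,\mu_0)^p\,|\,T<\tau]$ tends to $\infty$ if $1\le p<d$, and to $0$ if $p>d$.*

Behind this is a result about the geometry alone.

**Theorem 1.2.** *With the same $\kappa$, almost surely, every bounded measurable $v$ with $\mu_0(v)=0$ satisfies*
$$\lim_{\varepsilon\downarrow0}\frac{\mathbb W_d\big((1+\varepsilon v)\mu_0,\mu_0\big)^d}{\varepsilon^2}=\kappa\sum_{m=1}^\infty\frac{\mu_0(v\hat\phi_m)^2}{\lambda_m-\lambda_0}.$$

The constant is $\kappa=1/(4\alpha)$, where $\alpha$ is given by the variational problem in Lemma 2.2. We have no closed expression for it.

For $\gamma=\sqrt{8/3}$ one has $d=4$, and the space (S) is the Brownian sphere up to a deterministic scaling [14, 20]. Since the Green function of the round sphere is logarithmic, Theorem 1.2 gives the following.

**Corollary 1.3.** *There is a deterministic $\kappa\in(0,\infty)$ such that the conformally embedded Brownian sphere almost surely satisfies, for all bounded $v$ with $\mu(v)=0$,*
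$$\lim_{\varepsilon\downarrow0}\frac{\mathbb W_4((1+\varepsilon v)\mu,\mu)^4}{\varepsilon^2}=\kappa\,\mu\big(v(-L)^{-1}v\big)=\frac\kappa{2\pi}\iint\log\frac1{|x-y|}\,v(x)v(y)\,\mu(\mathrm dx)\mu(\mathrm dy).$$

The left side involves only the metric measure space. It is known that this space determines the conformal structure [20], and that the latter can be recovered from random walks on Poisson–Voronoi tessellations [2, 15]. Theorem 1.2 gives a direct formula for the Green operator, for every $\gamma$.

The exponent $d$ has a simple explanation. A square of LQG volume about $j$ has diameter about $j^{1/d}$, so passing mass $j$ across it costs about $j^2$. This is also the electrical energy of a current $j$ across a square of any size.

To obtain an exact limit we use a subadditive cell problem, as in stochastic homogenization [5], and the blow-up method of [11]. The environment is stationary only modulo scaling, as in [16]. We therefore write the cell problem as a sum over a dyadic tree and prove a renewal theorem in the spirit of Nerman [21]. We also need a substitute for the inequality $\mathbb W_2\le2\|\cdot\|_{H^{-1}}$ of [18, 23]. It comes from dyadic transport as in [6], routed around the squares where the geometry is exceptional.

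Section 2 contains the renewal theorem, the cell problem and the spectral estimates. The two halves of Theorem 1.2 are established in Sections 3 and 4, and the theorems are deduced in Section 5.

## 2 Some preparations

We write $\mathbf E$ for the expectation over the field. Constants $c$ may change from line to line, and may depend on the realization once it is fixed. We extend $\mathbb W_d$ to finite measures of equal mass and put $\mathcal T:=\mathbb W_d^d$. Then
$$\mathcal T(a\nu,a\nu')=a\mathcal T(\nu,\nu'),\qquad \mathcal T\Big(\sum\nu_i,\sum\nu_i'\Big)\le\sum\mathcal T(\nu_i,\nu_i').\tag{2.1}$$
In particular, adding a common measure to both arguments does not increase $\mathcal T$. For $f\in C(M)$ let
$$e_\varepsilon f(x):=\frac1\varepsilon\sup_{y\in M}\Big\{f(y)-f(x)-\frac{D(x,y)^d}\varepsilon\Big\}\ge0,\qquad F_\varepsilon(f):=\mu_0(e_\varepsilon f).$$
Note that $e_\varepsilon(af)=a^2e_{a\varepsilon}f$ for $a>0$. If $\sigma(M)=0$ and $\mu_0+\varepsilon\sigma\ge0$, Kantorovich duality reads
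$$\varepsilon^{-2}\mathcal T(\mu_0+\varepsilon\sigma,\mu_0)=\sup_{f\in C(M)}\{\sigma(f)-F_\varepsilon(f)\}.\tag{2.2}$$

We first work in the plane. A *square* $S$ is closed, has side $r_S$ and area $|S|$, and comes with a unit vector $e_S$ parallel to a side. The concentric square $3S$ is taken open. Let $\mathcal D_k(S)$ be the $4^k$ dyadic subsquares of level $k$, with the same unit vector, and let $\mathcal D(S):=\bigcup_{k\ge0}\mathcal D_k(S)$.

Let $h$ be a whole-plane GFF plus a continuous function, with metric $D_h$ and measure $\mu_h$, and let $Q:=2/\gamma+\gamma/2$. Write $D_S$ for the internal metric of $D_h$ in $3S$, and $\Delta(S):=\max_{S\times S}D_S^d$. We use the following known facts, of which the first two hold almost surely.

* **(F1)** $D_h$ is a length metric inducing the Euclidean topology. For a fixed open set $U$, the restriction $h|_U$ determines $\mu_h|_U$ and the internal metric in $U$. The measure $\mu_h$ has full support and does not charge a fixed line. Locally uniformly, $\mu_h(B(x,r))\le cr^\beta$ for some $\beta>0$. See [10, 12, 14].
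* **(F2)** Simultaneously for all continuous $g$, replacing $h$ by $h+g$ multiplies the measure by $e^{\gamma g}$ and the length element by $e^{\gamma g/d}$. For a fixed map $T(z)=az+b$, the metric and measure of $h\circ T+Q\log|a|$ are the pull-backs of $D_h$ and $\mu_h$. See [10] and [14, Theorem 1.2 and Corollary 1.3].
* **(F3)** If $h$ is a GFF with a Gaussian additive constant, then $\mu_h(S)$ and $\Delta(S)$ have finite moments of every real order below $4/\gamma^2$, and $D_h(S,\partial(3S))$ has finite moments of every real order. See [24, Theorems 2.11, 2.12] and [8, Theorems 1.8, 1.9].

We use the following standard realization of the GFF. Let $\mathsf k$ be smooth, radial, positive definite and supported in the unit disc, with $\mathsf k(0)=1$. Let $\psi_i$, $i\in\mathbb Z$, be independent smooth centred Gaussian fields with covariances $\int_{2^{-i}}^{2^{1-i}}\mathsf k((x-y)/t)\,\mathrm dt/t$. Then
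$$h:=\sum_{i\ge1}\psi_i+\sum_{i\le0}(\psi_i-\psi_i(0))$$
is a whole-plane GFF. Each $\psi_i$ has variance $\log2$ and range of dependence at most $2^{1-i}$.

Let $S_0:=[-\frac12,\frac12]^2$, and let $T_S$ be the direct similarity taking $(S_0,e_1)$ to $(S,e_S)$. For $P\in\mathcal D_k(S_0)$ with centre $z$, we have $h\circ T_P+Q\log r_P=h^P+X_P$, where
$$h^P:=\sum_{i>k}\psi_i\circ T_P+\sum_{i\le k}(\psi_i\circ T_P-\psi_i(z))$$
has the law of $h$, and
$$X_P:=\sum_{i=1}^k\psi_i(z)+\sum_{i\le0}(\psi_i(z)-\psi_i(0))-kQ\log2.$$
Put $\zeta_P:=\gamma X_P+k\log2$. Its mean is $-\vartheta k$, where $\vartheta:=(1+\gamma^2/2)\log2$.

A *characteristic* is a nonnegative function $\chi[h](s)$ of $s\in\mathbb R$ and of the measure and internal metric in $3S_0$, with two properties. First,
$$\chi[h+a](s)=\chi[h](s+\gamma a)\quad(a\in\mathbb R),\qquad I(\chi):=\mathbf E\int_{\mathbb R}\chi[h](s)\,\mathrm ds<\infty .$$
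Second, there is a function $H[h]$ of the same data, unchanged by adding constants to $h$ and in $L^q$ for some $q>1$, such that for all continuous $g$,
$$\chi[h]\le H[h],\qquad|\chi[h+g]-\chi[h]|\le H[h]\big(e^{c\|g\|_{L^\infty(3S_0)}}-1\big).\tag{2.3}$$
For any square $S$ we then set
$$\chi_S(\varepsilon):=\chi[h\circ T_S+Q\log r_S]\big(-\log(\varepsilon r_S)\big),\qquad\Sigma_S\chi(\varepsilon):=\sum_{P\in\mathcal D(S)}\frac{|P|}{|S|}\chi_P(\varepsilon).$$
Thus $\chi_P(e^{-s})=\chi[h^P](s+\zeta_P)$ for $P\in\mathcal D(S_0)$.

**Lemma 2.1.** *For any characteristic $\chi$ and square $S$, we have $\sup_\varepsilon\Sigma_S\chi(\varepsilon)\in L^p$ for some $p>1$. Moreover, $\Sigma_S\chi(\varepsilon)\to I(\chi)/\vartheta$ almost surely as $\varepsilon\to0$.*

*Proof.* The law of $h$ modulo constants is invariant under similarities, and a constant only shifts $s$. So we may take $S=S_0$. Let
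$$Z_k(s):=4^{-k}\sum_{P\in\mathcal D_k(S_0)}\chi[h^P](s+\zeta_P).$$
By (2.3), $\chi[h]$ is $cH[h]$-Lipschitz in $s$. It is also integrable, so $Z_k(s)\to0$ as $s\to\infty$ for each $k$.

For $k\ge3$ put $j:=\lfloor k^{1/4}\rfloor$ and $\mathcal F_j:=\sigma(\psi_i:i\le j)$. Call random functions $U_k$ *negligible* if $\mathbf E\sup_s|U_k(s)|\le c2^{-j/c}$.

(a) We show that $Z_k-\mathbf E[Z_k|\mathcal F_j]$ is negligible. Since $H\in L^q$, deleting the terms with $H[h^P]>2^{j/2}$ causes a negligible error. Let $U$ be the difference after this deletion. It is $c2^{j/2}$-Lipschitz. Given $\mathcal F_j$, terms whose squares are more than $c2^{-j}$ apart are independent. Hence
$$\mathbf E\int U^2\,\mathrm ds\le c4^{-j}2^{j/2}I(\chi).$$
As $\sup|U|^3\le c\,\mathrm{Lip}(U)\int U^2$, we obtain $\mathbf E\sup|U|^3\le c2^{-j}$.

(b) Write $\zeta_P=-\vartheta k+N_P+V_P$, where $N_P:=\gamma\sum_{j<i\le k-j}\psi_i(z)$. Then $V_P$ is centred Gaussian with variance at most $cj$. Put $\tilde V_P:=V_P1_{\{|V_P|\le k^{1/3}\}}$.

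Let $\tilde h^P$ be $h^P$ with the terms $i\le k-j$ removed. The variable $2^j\|h^P-\tilde h^P\|_{L^\infty(3S_0)}$ has uniformly Gaussian tails. By (2.3) and Hölder's inequality, we make a negligible error on replacing the terms of $Z_k$ by
$$\chi[\tilde h^P](s-\vartheta k+N_P+\tilde V_P).$$

Here $N_P$ is independent of $(\mathcal F_j,\tilde h^P,\tilde V_P)$, and $\tilde h^P$ is independent of $\mathcal F_j$. Let $p_k$ be the density of $N_P$, a centred Gaussian variable of variance $\gamma^2(k-2j)\log 2$. Let $p_k^+(u)$ and $p_k^-(u)$ be the maximum and minimum of $p_k(u+\vartheta k+a)$ over $|a|\le k^{1/3}$. Integrating first over $N_P$, we see that the conditional expectation of each new term given $\mathcal F_j$ lies between the two integrals
$$\int\mathbf E\chi[\tilde h^P](u)\,p_k^\pm(u-s)\,\mathrm du .$$
Since $\int p_k^\pm\le c$, we may replace $\mathbf E\chi[\tilde h^P]$ by $\Gamma:=\mathbf E\chi[h]$ with a negligible error.

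(c) We have obtained
$$\int\Gamma(u)p_k^-(u-s)\,\mathrm du-E_k\le Z_k(s)\le\int\Gamma(u)p_k^+(u-s)\,\mathrm du+E_k,\qquad s\in\mathbb R,$$
where the smallest admissible $E_k\geq0$ satisfies $\mathbf EE_k\le c2^{-j/c}$. By (2.3), $E_k$ is bounded in $L^q$. Interpolation gives $\sum_kE_k\in L^p$ for $1\le p<q$.

Since $k^{1/3}=o(\sqrt k)$, comparison with a Gaussian Riemann sum shows that $\sum_kp_k^\pm(u)$ is bounded on $\mathbb R$ and tends to $1/\vartheta$ as $u\to-\infty$. The boundedness proves the first assertion. By dominated convergence, for every $k_1\ge3$,
$$\limsup_{s\to\infty}\Big|\sum_kZ_k(s)-\frac{I(\chi)}\vartheta\Big|\le\sum_{k\ge k_1}E_k .$$
Letting $k_1\to\infty$ proves the second. ∎

With $\langle x\rangle:=x\wedge x^{-1}$, define
$$A(S):=D_h(S,\partial(3S))^d\wedge\min_{P\in\mathcal D_1(S)}\mu_h(P),$$
$$\omega_S(\varepsilon):=\frac{\mu_h(S)+\Delta(S)}{A(S)}\Big\langle\frac{A(S)}{\varepsilon r_S}\Big\rangle,\qquad\omega'_S(\varepsilon):=\frac{\mu_h(S)}{A(S)}\Big\langle\frac{A(S)}{\varepsilon r_S}\Big\rangle .$$
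Both $\omega$ and $\omega'$ are characteristics, by (F1)–(F3) and $4/\gamma^2>1$. Put
$$K(S):=\sup_{\varepsilon>0}\Sigma_S\omega(\varepsilon).$$
This variable is determined by $h|_{3S}$, its law does not depend on $S$, and it lies in $L^{p_0}$ for some $p_0>1$. Adding $g$ to the field changes it by a factor of at most $\exp(3\gamma\,\mathrm{osc}_{3S}\,g)$. Also $K(P)\le4K(S)$ for $P\in\mathcal D_1(S)$.

Next we introduce the cell problem. With $\ell_S(x):=e_S\cdot x$, let
$$Y_S(\varepsilon):=\frac1{\varepsilon|S|}\inf_w\int_S\sup_{y\in3S}\Big\{(\ell_S-w)(y)-(\ell_S-w)(x)-\frac{D_S(x,y)^d}\varepsilon\Big\}\mu_h(\mathrm dx).$$
The infimum is over continuous $w$ with $0\le w\le r_S$ and $w=0$ outside $S$. If $a^{-1}\le e^{\gamma g}\le a$ on $3S$, the same quantity for the field $h+g$ satisfies
$$a^{-2}Y_S(\varepsilon/a)\le Y^{h+g}_S(\varepsilon)\le a^2Y_S(a\varepsilon).\tag{2.4}$$

**Lemma 2.2.** *There is a deterministic $\alpha\in[0,\infty)$ such that, for each square $S$, almost surely $Y_S(\varepsilon)\to\alpha$ as $\varepsilon\to0$.*

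*Proof.* Given competitors $w_P$ for the four squares $P\in\mathcal D_1(S)$, use $w=\sum w_P$ for $S$. The expression in braces is at most $3r_S-D_S(x,y)^d/\varepsilon$.

Suppose that $x\in P$ and $A(P)\ge3\varepsilon r_S$. The expression can then be positive only if $y\in3P$ and $D_S(x,y)=D_P(x,y)$. Since $w(x)=w_P(x)$ and $w(y)\ge w_P(y)$, the supremum is at most the corresponding one for $P$. If instead $A(P)<3\varepsilon r_S$, the contribution of $P$ to $|S|Y_S$ is at most $3r_S\mu_h(P)/\varepsilon\le c_1|P|\omega_P$, with $c_1=216$. Therefore
$$\chi_S:=\frac14\sum_{P\in\mathcal D_1(S)}(Y_P+c_1\omega_P)-Y_S\ge0 .$$
Taking $w=0$ shows that $4^{-k}\sum_{P\in\mathcal D_k(S)}Y_P(\varepsilon)=O(2^{-k})$ for fixed $\varepsilon$. Iteration thus gives
$$Y_S=c_1(\Sigma_S\omega-\omega_S)-\Sigma_S\chi .$$
In particular $Y_S$ and $\chi_S$ are at most $c_1K(S)$. By Lemma 2.1, it remains to check that $\chi$ is a characteristic. Its behaviour under constants and similarities follows from (F2).

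Substituting $\varepsilon w$ for $w$ shows that $\varepsilon^2Y_S(\varepsilon)$ is a partial infimum of a jointly convex function over a convex set. It is therefore convex in $\varepsilon$. As it lies between $0$ and $c_1K(S)\varepsilon^2$, its derivative lies between $0$ and $4c_1K(S)\varepsilon$. So $Y_S$ is $4c_1K(S)$-Lipschitz in $\log\varepsilon$. Together with (2.4), this gives (2.3) with $H=cK(S_0)$.

Finally, write $Y[h](s):=Y_{S_0}(e^{-s})$. For $P\in\mathcal D_1(S_0)$,
$$\int_{-n}^nY[h^P](s+\zeta_P)\,\mathrm ds\le\int_{-n}^nY[h^P](s)\,\mathrm ds+c_1K(P)|\zeta_P| .$$
Since $h^P$ has the law of $h$, the integrals of $Y$ cancel in expectation. Letting $n\to\infty$ gives
$$I(\chi)\le c_1I(\omega)+c_1\max_P\mathbf E[K(P)|\zeta_P|]<\infty.\qquad∎$$

**Lemma 2.3.** *The following hold almost surely.*

1. *For a given square $S$ there are $c,\beta>0$ such that $|P|K(P)\le c2^{-\beta k}$ and $A(P)^{-1}\le c2^{ck}$ for all $k$ and $P\in\mathcal D_k(S)$. Moreover,*
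$$\lim_{k\to\infty}2^{-k}\sum_{P\in\mathcal D_k(S)}\Delta(P)=0,\qquad\liminf_{k\to\infty}4^{-k}\sum_{P\in\mathcal D_k(S)}K(4P)^{p_0}<\infty .$$
2. *Given $a>0$, call a square $P$ of the grid $2^{-n}\mathbb Z^2$ bad if $K(4P)>2^{an}$. There is $N=N(a)$ with this property: for each $b>0$ and all large $n$, every disc of radius $b2^{-n}$ centred in $B(0,b)$ meets at most $N$ bad squares of that grid.*

*Proof.* (1) Take $S=S_0$. We have $\mathbf E\sum_P(|P|K(P))^{p_0}=c4^{-k(p_0-1)}$. Since $A(P)=e^{\gamma X_P}A[h^P]$, Schwarz's inequality gives $\mathbf EA(P)^{-1}\le c2^{ck}$.

The function $\mathrm{Cov}(X_P,h^P(\cdot))$ is bounded on $3S_0$ uniformly in $P$. So the Cameron–Martin formula and (F2) give
$$\mathbf E\Delta(P)=\mathbf E\big[e^{\gamma X_P}\Delta[h^P]\big]\le c\,\mathbf Ee^{\gamma X_P}\le c4^{-k}.$$
The first three claims follow from the Borel–Cantelli lemma, and the last from Fatou's lemma.

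(2) Let $K'$ denote $K$ for the field $\sum_{i>n}\psi_i$. The oscillation of the remaining part of $h$ on $12P$ has uniformly Gaussian tails. Hence $\mathbf EK'(4P)\le c$. Also, almost surely for large $n$, every bad square in a given bounded region satisfies $K'(4P)>2^{an/2}$.

Among any $N$ grid squares there are $N/c$ for which these last events are independent, with $c$ absolute. So the probability that one of the discs meets $N$ such squares is at most $c_{b,N}4^n2^{-anN/(2c)}$. This is summable for a large $N$ depending only on $a$. ∎

We now return to $M$. Call a realization of $h$ *regular* if the almost sure statements above hold for all rational $a>0$ and all *rational squares*, meaning squares with vertices in $\mathbb Q^2$. Almost surely, $M$ is covered by finitely many conformal charts in which
$$\mu=\mu_{h+g},\qquad D=D_{h+g}\ \text{ near the diagonal},\qquad h\text{ regular},\quad g\text{ continuous}.\tag{2.5}$$
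In case (D) this is the definition. In case (S), the field is by construction a whole-plane GFF plus a function continuous away from two marked points. These points can be resampled from $\mu$ without changing the law [9, Proposition A.13]. By conformal covariance [7, 25], they too have such charts.

From now on the realization is fixed. **Apart from (2.5), we use only that $D$ is a metric inducing the topology of $M$.** After shrinking the charts, we may assume that they are bi-Lipschitz and that $g$ is uniformly continuous on each.

A *chart square* is a rational square $S$ in a chart, with $\overline{3S}$ inside both the chart and $M^\circ$. Write $\bar Y_S:=Y_S^{h+g}$. By Lemma 2.2 and (2.4),
$$\limsup_{\varepsilon\to0}|\bar Y_S(\varepsilon)-\alpha|\longrightarrow0\quad\text{uniformly as }r_S\to0.\tag{2.6}$$
For fixed $S$ and small $\varepsilon$, only pairs $x,y$ close to the diagonal matter in $\bar Y_S(\varepsilon)$. There we may use $D$ in place of the internal metric.

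The energy density of a $b$-Lipschitz function is bounded by
$$\Lambda_\varepsilon^b(x):=\varepsilon^{-1}\sup_{y\in M}\{b|x-y|-D(x,y)^d/\varepsilon\}.$$
The next lemma dominates this quantity by measures that converge to the smooth area.

**Lemma 2.4.** *There are $\beta\in(0,1)$ and measures $\theta_\varepsilon\ll\mu$ on $M$ such that:*

1. *$\theta_\varepsilon\to\mathrm dx$ weakly and $\varepsilon\|\mathrm d\theta_\varepsilon/\mathrm d\mu\|_\infty\to0$ as $\varepsilon\to0$;*
2. *$(\mu+\theta_\varepsilon)(B(x,r))\le cr^\beta$ for all $x,r,\varepsilon$;*
3. *for each $b>0$, we have $\Lambda^b_\varepsilon\,\mu\le c_b\theta_\varepsilon$ for small $\varepsilon$.*

*Proof.* Using a partition of unity and the Jacobians of the charts, it suffices to work on one rational square $S$ and to obtain a positive multiple of Lebesgue measure in the limit. Define
$$\theta_\varepsilon:=\sum_{P\in\mathcal D(S)}|P|\,\omega'_P(\varepsilon)\frac{\mu_h|_P}{\mu_h(P)}=\sum_{P\in\mathcal D(S)}\frac{r_P}\varepsilon\Big(1\wedge\frac{\varepsilon r_P}{A(P)}\Big)^2\mu_h|_P .$$

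For (1), the second expression and dominated convergence in the level give the density bound. For $P\in\mathcal D(S)$, Lemma 2.1 gives
$$\theta_\varepsilon(P)=|P|\Sigma_P\omega'(\varepsilon)+O(\varepsilon)\to|P|I(\omega')/\vartheta .$$

For (2), let $P\in\mathcal D_k(S)$. By Lemma 2.3, $P$ and its descendants contribute at most $|P|K(P)\le c2^{-\beta k}$ to $\theta_\varepsilon(P)$. Its ancestor $P'$ of level $i$ contributes at most
$$|P'|\big(K(P')\wedge\mu_h(P)A(P')^{-1}\big)\le c\,(2^{-\beta i}\wedge2^{ci-\beta k}).$$
Summing over $i$ proves (2) with a smaller $\beta$.

For (3), suppose that $x\in S$ and $D(x,y)^d<\varepsilon b|x-y|$. For small $\varepsilon$ this forces $y\in3S$. In a nested sequence of dyadic squares containing $x$, let $P$ be the first with $y\notin3P$. Then $|x-y|\le cr_P$ and $A(P)\le D_h(x,y)^d\le c_b\varepsilon r_P$. So the density of the term $P$ is at least $|x-y|/(c_b\varepsilon)$. ∎

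We measure fluctuations in a norm slightly stronger than $H^{-1}$. Let $\rho_\partial$ be the Euclidean distance to $\partial M$ in case (D), and $\rho_\partial:=1$ in case (S). Let $\mathcal Q_k$, $k\ge0$, consist of the nonempty intersections of $M$ with half-open dyadic cubes of side $2^{-k}$ in the ambient space. We call these *cells*. Translate the grid so that their boundaries are null for both $\mu$ and $\mathrm dx$. With $\delta:=\beta/4$, put
$$w_C:=\Big(\inf_C\rho_\partial+2^{-k}\Big)^2\quad(C\in\mathcal Q_k),\qquad\|\sigma\|_*^2:=\sum_{k\ge0}2^{\delta k}\sum_{C\in\mathcal Q_k}\frac{\sigma(C)^2}{w_C}.$$

Let $P_t^D$ be the killed semigroup. Its transition probabilities are absolutely continuous with respect to $\mu$ [13]. As in [27], let $P_t^0f:=e^{\lambda_0t}\phi_0^{-1}P_t^D(\phi_0f)$. This is a $\mu_0$-symmetric Markov semigroup with eigenbasis $\hat\phi_m$.

**Lemma 2.5.** *We have $\sum_{m\ge1}(\lambda_m-\lambda_0)^{-2}<\infty$. Each $\phi_m$ is continuous, $\phi_0\asymp\rho_\partial$, and each $\hat\phi_m$ is bounded. For $t>0$, the operator $P_t^0$ is bounded from $L^1(\mu_0)$ to $L^\infty(\mu_0)$. Finally,*
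$$\sum_{k\ge0}2^{\delta k}\sum_{C\in\mathcal Q_k}\frac1{w_C}\sum_{m\ge1}\frac{\mu_0(1_C\hat\phi_m)^2}{\lambda_m-\lambda_0}<\infty.\tag{2.7}$$

*Proof.* Let $G$ be the classical Green function of $M$. Then $(-L)^{-1}f=\int G(\cdot,y)f(y)\mu(\mathrm dy)$, where in case (S) we take $f$ centred and subtract the mean of the result. We have $|G(x,y)|\le c\log(e+|x-y|^{-1})$. In case (D), by [4, Theorem 6.23],
$$G(x,y)\asymp\log\Big(1+\frac{\rho_\partial(x)\rho_\partial(y)}{|x-y|^2}\Big).$$
By Lemma 2.4(2), $G\in L^2(\mu\times\mu)$, which proves the first claim. Distinguishing whether or not $|x-y|\le\rho_\partial(y)/2$, we get
$$\tilde G(x,y):=\frac{|G(x,y)|}{\rho_\partial(x)\rho_\partial(y)}\le\frac{c\log(e+|x-y|^{-1})}{(\rho_\partial(y)+|x-y|)^2}.$$
Hence $\sup_x\int\tilde G(x,y)^s\rho_\partial(y)^2\mu(\mathrm dy)<\infty$ for $1<s<1+\beta/2$. Applying Young's inequality for this symmetric kernel finitely many times, we find $n$ such that
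$$\|\rho_\partial^{-1}(-L)^{-n}f\|_\infty\le c\|f\|_{L^2(\mu)} .$$

It follows that $|\phi_m|\le c_m\rho_\partial$, and $\phi_m$ is continuous by the integral representation. The bound $G(x,y)\ge c\rho_\partial(x)\rho_\partial(y)$ in case (D) gives $\phi_0\ge c\rho_\partial$. The last display now shows that $P_t^0$ maps $L^2$ to $L^\infty$. By symmetry and the semigroup property, it maps $L^1$ to $L^\infty$.

Since $\mu_0(1_C\hat\phi_m)=\mu(1_C\phi_0\phi_m)$ and $\lambda_m\le c(\lambda_m-\lambda_0)$ for $m\ge1$, the sum over $m$ in (2.7) is at most
$$c\,w_C\iint_{C\times C}\log(e+|x-y|^{-1})\,\mu(\mathrm dx)\mu(\mathrm dy)\le c\,w_C\,\mu(C)\,2^{-\beta k/2}.\qquad∎$$

Call a family of signed measures *tame* if either of the following holds with a common constant:

* $|\sigma|\le c\mu_0$;
* the measures are carried by one compact subset of $M^\circ$, and $|\sigma|(B(x,r))\le cr^\beta$.

In both cases the $k$-th term of $\|\sigma\|_*^2$ is at most $c2^{(\delta-\beta)k}$. So the norms are bounded, and for a tame sequence,
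$$\sigma_n(C)\to0\ \text{ for every cell }C\quad\Longrightarrow\quad\|\sigma_n\|_*\to0.\tag{2.8}$$

Lastly, let $\mathcal E_0(u):=\int\phi_0^2|\nabla u|^2\mathrm dx$. This equals $\int|\nabla(u\phi_0)|^2\mathrm dx-\lambda_0\mu(u^2\phi_0^2)$ for bounded $u\in H^1$ with compact support in $M^\circ$, and multiplication by $\phi_0$ is a bijection of this class. Hence the Dirichlet form of $P_t^0$ is the closure of $\mathcal E_0$ on $C_c^\infty(M^\circ)$. Define
$$\|\sigma\|_{-1}^2:=\sup_{u\in C_c^\infty(M^\circ)}\{2\sigma(u)-\mathcal E_0(u)\}.$$
For $v\in L^2(\mu_0)$ with $\mu_0(v)=0$, we then have
$$\|v\mu_0\|_{-1}^2=\sum_{m\ge1}\frac{\mu_0(v\hat\phi_m)^2}{\lambda_m-\lambda_0}.\tag{2.9}$$

## 3 Upper bound estimates

This section proves the following.

**Proposition 3.1.**

1. *There is $c>0$ such that any two measures $\nu,\nu'$ of equal finite mass, with $\nu'\ge\mu_0/2$, satisfy*
$$\mathcal T(\nu,\nu')\le c\|\nu-\nu'\|_*^2.\tag{3.1}$$
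2. *Suppose $\alpha>0$. If $v$ is bounded, has compact support in $M^\circ$, and $\mu_0(v)=0$, then*
$$\limsup_{\varepsilon\to0}\varepsilon^{-2}\mathcal T((1+\varepsilon v)\mu_0,\mu_0)\le\frac1{4\alpha}\|v\mu_0\|_{-1}^2 .$$

The positivity of $\alpha$ will be deduced from (1) in Section 4. We begin with transport inside a single square.

**Lemma 3.2.** *Let $h$ be regular, and let $S$ be a rational square. Let $\nu_1,\nu_2$ be measures on $S$ of equal mass, with Lebesgue densities at most $j/|S|$. Then, for the cost $D_S^d$ and any $a>0$,*
$$\mathcal T(a\mu_h|_S+\nu_1,\;a\mu_h|_S+\nu_2)\le c_d\,K(S)\,j^2/a .$$

*Proof.* By (2.1) we may take $a=1$. Use coordinates in which $S=[0,r]^2$. Let $u$ be the density of $\nu_1-\nu_2$, and let $\bar u(x_2)$ be its horizontal average. The vector field
$$\mathbf b(x):=\Big(\int_0^{x_1}(u(s,x_2)-\bar u(x_2))\,\mathrm ds,\ \int_0^{x_2}\bar u(s)\,\mathrm ds\Big)$$
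has divergence $u$ and zero normal component on $\partial S$. With $\varepsilon:=6j/r$, its total absolute flux through the boundary of any $P\in\mathcal D(S)$ is at most $\varepsilon r_P$. Also $\nu_1(P)\le\varepsilon r_P$.

Fix $n$. Starting from $S$, subdivide a square $P$ whenever its level is less than $n$ and $A(P)\ge\varepsilon r_P$. Let $\mathcal P$ be the resulting partition. For adjacent $P,P'\in\mathcal P$, let $J(P,P')$ be the positive part of the net flux from $P$ to $P'$, and put $J(P):=\sum_{P'}J(P,P')$.

We have $J(P)\le\mu_h(P)$. Indeed, either $P=S$ and $J(P)=0$, or the parent of $P$ was subdivided, so that $\mu_h(P)\ge\varepsilon r_P$. The divergence theorem gives
$$\nu_1(P)+\sum_{P'}J(P',P)=\nu_2(P)+J(P).$$

Let $m_P$ be the multiple of $\mu_h|_P$ with mass $J(P)$, and leave $\mu_h|_S-\sum m_P$ in place. From $m_P$, send mass $J(P,P')$ into each neighbour $P'$. By the last identity, the mass arriving in $P$, together with $\nu_1|_P$, can be distributed as $\nu_2|_P+m_P$.

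A move between adjacent squares costs at most $2^{d-1}(\Delta(P)+\Delta(P'))$ per unit mass. So the total cost is at most $c_d\sum_{P\in\mathcal P}\varepsilon r_P\Delta(P)$. If $A(P)<\varepsilon r_P$, then $\varepsilon r_P\Delta(P)\le\varepsilon^2|P|\omega_P(\varepsilon)$, and these terms sum to at most $36j^2K(S)$. The other squares have level $n$. Their contribution tends to zero as $n\to\infty$, by Lemma 2.3(1). ∎

We know only a low moment of $K$, so we cannot apply this lemma to every square. Instead, we attach to each cell a measure which can be reached without crossing bad squares.

**Lemma 3.3.** *There exist $c,k_0$ and, for each $C\in\mathcal Q_k$ with $k\ge k_0$, a probability measure $\pi_C$ on the $c2^{-k}$-neighbourhood $\tilde C$ of $C$, with the following properties. If $C'\in\mathcal Q_{k+1}$ is a child of $C$, then*
$$\mathcal T(\mu_0|_{\tilde C}+j\pi_{C'},\;\mu_0|_{\tilde C}+j\pi_C)\le c\,2^{\delta k/2}j^2/w_{C'},\qquad j\ge0.$$
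*For any $C,C'\in\mathcal Q_{k_0}$, we have $\mathcal T(\mu_0+j\pi_{C'},\mu_0+j\pi_C)\le cj^2$.*

*Proof.* Let $Z_n$ be the set of centres of the bad squares of side $2^{-n}$ from all charts, with $a=\delta/2$ in Lemma 2.3(2). There is $N$ such that, for each fixed $b$ and all large $n$, a disc of radius $b2^{-n}$ contains at most $N$ points of $Z_n$.

Lemma 3.2 and $\phi_0\asymp\rho_\partial$ give $c_1>1$ such that the following holds for large $n$. Suppose that $B:=B(x,c_12^{-n})$ misses $Z_n\cup\partial M$. If $\pi,\pi'$ are probability measures on $B(x,2^{-n}/c_1)$ with densities $O(4^n)$, then
$$\mathcal T(\mu_0|_B+j\pi,\;\mu_0|_B+j\pi')\le c\,2^{\delta n/2}j^2/\rho_\partial(x)^2.\tag{3.2}$$
Without the condition on $Z_n$, the same bound holds with a finite constant depending on $n$.

Since $M$ is smooth, there is $c_2>1$ such that cells $C$ of large level $k$ can be assigned discs $B_C$ of radius $2^{-k}/c_2$ with this property: for each child $C'$, any point of $B_{C'}$ can be joined to any point of $B_C$ by a curve of length at most $c_22^{-k}$, which stays within distance $c_22^{-k}$ of $C$ and at distance at least $2^{-k}/c_2$ from $\partial M$.

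Fix an integer $l$, large in terms of $N,c_1,c_2$, and then take $k_0$ large. For $C\in\mathcal Q_k$ with $k\ge k_0$, put $n:=k+l$. Comparing areas, we can choose $x_C\in B_C$ at distance more than $4Nc_12^{-n}$ from $Z_n\cup Z_{n-1}$. Let $\pi_C$ be the normalized area on $B(x_C,2^{-n-1}/c_1)$.

Join $x_{C'}$ to $x_C$ by a curve as above. At most $N$ points of $Z_n$ lie within distance $3c_22^{-k}$ of $x_C$. Surround them by closed discs of radius $c_12^{-n}$. Whenever two discs meet, replace them by one containing both, with radius at most the sum of their radii. We end with disjoint discs of total radius at most $Nc_12^{-n}$. Each contains a point of $Z_n$, so none contains $x_C$ or $x_{C'}$.

Reroute the curve along the boundaries of these discs. The new curve has length at most $c2^{-k}$. By the choice of $l$, each of its points $x$ satisfies the condition for (3.2), and also $w_{C'}\le c\rho_\partial(x)^2$. We can therefore pass from $j\pi_{C'}$ to $j\pi_C$ by $O(2^l)$ applications of (3.2). Since $l$ is fixed, the triangle inequality for $\mathbb W_d$ proves the first estimate.

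For the second, use any interior curves between the finitely many points $x_C$ of level $k_0$, together with the remark after (3.2). ∎

*Proof of Proposition 3.1(1).* Let $\nu_1,\nu_2$ have equal mass, put $\sigma:=\nu_1-\nu_2$, and set
$$a_k:=\mathbb W_d\Big(\mu_0+\sum_{C\in\mathcal Q_k}\sigma(C)^+\pi_C,\ \ \mu_0+\sum_{C\in\mathcal Q_k}\sigma(C)^-\pi_C\Big).$$
Moving both sums to a single $\pi_C$ gives $a_{k_0}^d\le c\|\sigma\|_*^2$.

At each level the sets $\tilde C$ have bounded overlap, so $\mu_0$ can be shared among them at the price of a constant. By Lemma 3.3 and (2.1), moving every mass $\sigma(C')^+$ of level $k+1$ from $\pi_{C'}$ to the measure of its parent costs at most $c2^{-\delta k/2}\|\sigma\|_*^2$. The same holds for the negative parts.

The two resulting measures are those in $a_k$ plus a common nonnegative measure. Hence
$$a_{k+1}\le a_k+c\big(2^{-\delta k/2}\|\sigma\|_*^2\big)^{1/d},$$
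and so $\sup_ka_k^d\le c\|\sigma\|_*^2$. Add $\sum_C(\nu_1(C)\wedge\nu_2(C))\pi_C$ to both arguments of $a_k$ and let $k\to\infty$. Weak continuity of $\mathbb W_d$ gives
$$\mathcal T(\mu_0+\nu_1,\mu_0+\nu_2)\le c\|\nu_1-\nu_2\|_*^2.\tag{3.3}$$

Now let $\nu'\ge\mu_0/2$ and put $\bar\nu:=(\nu+\nu')/2$. Both $4\bar\nu$ and $4\nu'$ dominate $\mu_0$, so (3.3) gives $\mathcal T(\bar\nu,\nu')\le c\|\nu-\nu'\|_*^2$. By (2.1),
$$\mathbb W_d(\nu,\nu')\le\mathbb W_d(\nu,\bar\nu)+\mathbb W_d(\bar\nu,\nu')\le2^{-1/d}\mathbb W_d(\nu,\nu')+\mathbb W_d(\bar\nu,\nu').$$
Absorbing the first term on the right proves (3.1). ∎

For the second assertion we study sequences of bounded energy. Write $\theta_\varepsilon(\cdot|B)$ for the normalized restriction of $\theta_\varepsilon$ to $B$, and fix a closed disc $B_0\subset M^\circ$. In the next two lemmas, $\varepsilon\to0$ along a sequence, and $f_\varepsilon\in C(M)$ satisfy
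$$\sup_\varepsilon F_\varepsilon(f_\varepsilon)<\infty,\qquad\theta_\varepsilon(f_\varepsilon|B_0)=0.\tag{3.4}$$

Suppose that signed measures $\sigma_\varepsilon$ have total mass zero, are carried by a fixed compact subset of $M^\circ$, and satisfy $|\sigma_\varepsilon|\le c(\mu+\theta_\varepsilon)$. For any fixed $a\in\mathbb R$, Lemma 2.4(1) gives $\mu_0+\varepsilon a\sigma_\varepsilon\ge0$ for small $\varepsilon$. By (2.2) and (3.1),
$$a\sigma_\varepsilon(f_\varepsilon)\le F_\varepsilon(f_\varepsilon)+ca^2\|\sigma_\varepsilon\|_*^2.$$
Optimizing in $a$, we obtain, with a constant independent of the family $\sigma_\varepsilon$,
$$\limsup|\sigma_\varepsilon(f_\varepsilon)|\le c\limsup\|\sigma_\varepsilon\|_*.\tag{3.5}$$

**Lemma 3.4.** *Along a subsequence there is $f\in W^{1,1}_{\rm loc}(M^\circ)$ such that, for all $u\in C(M)$ and $\varphi\in C_c(M^\circ)$,*
$$\theta_\varepsilon(\varphi f_\varepsilon)\to\int\varphi f\,\mathrm dx,\qquad\theta_\varepsilon(\varphi|f_\varepsilon-u|)\to\int\varphi|f-u|\,\mathrm dx.\tag{3.6}$$

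*Proof.* Since (3.6) determines $f$, a diagonal argument reduces the proof to the interior of one chart square $S$.

(a) Let the superscript $k$ denote conditional expectation under $\theta_\varepsilon|_S$ given $\mathcal D_k(S)$. Applying (3.5) to $\theta_\varepsilon(\cdot|P)-\theta_\varepsilon(\cdot|B_0)$ shows that the values of $f_\varepsilon^k$ are bounded for each $k$. We may thus assume that $f_\varepsilon^k$ converges to a step function $f^k$ for every $k$.

Let $s_\varepsilon:=\mathrm{sign}(f_\varepsilon-f_\varepsilon^k)$ and $\sigma_\varepsilon:=(s_\varepsilon-s_\varepsilon^k)\theta_\varepsilon|_S$. Then
$$\sigma_\varepsilon(f_\varepsilon)=\int_S|f_\varepsilon-f_\varepsilon^k|\,\mathrm d\theta_\varepsilon.$$
The measure $\sigma_\varepsilon$ gives mass zero to each $P\in\mathcal D_k(S)$. For a cell $C$, therefore, $\limsup_\varepsilon|\sigma_\varepsilon(C)|$ is at most twice the area of those $P$ which meet $\partial C$. This area tends to zero as $k\to\infty$. By (2.8) and (3.5),
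$$\lim_{k\to\infty}\limsup_{\varepsilon\to0}\int_S|f_\varepsilon-f^k_\varepsilon|\,\mathrm d\theta_\varepsilon=0 .$$
It follows that $f^k$ is Cauchy in $L^1(S,\mathrm dx)$, and that its limit $f$ satisfies (3.6).

(b) Fix $k\ge3$. List the pairs $(P_i,P_i')$ of adjacent squares in $\mathcal D_k(S)$, ordered so that $g_i:=f^k|_{P_i}-f^k|_{P_i'}\ge0$. For numbers $t_i\ge0$, put
$$\nu_\varepsilon:=\sum t_i\theta_\varepsilon(\cdot|P_i),\qquad\nu'_\varepsilon:=\sum t_i\theta_\varepsilon(\cdot|P_i').$$
Define $\nu,\nu'$ in the same way with $\mathrm dx$ in place of $\theta_\varepsilon$. For small $\varepsilon$ we have $\mu':=\mu_0-\varepsilon\nu_\varepsilon'\ge\mu_0/2$. The squares $4P_i$ have bounded overlap, so Lemma 3.2 yields
$$\mathcal T(\mu'+\varepsilon\nu,\mu'+\varepsilon\nu')\le c\varepsilon^2\sum K(4P_i)t_i^2 .$$
By (3.1) and (2.8), replacing $(\nu,\nu')$ by $(\nu_\varepsilon,\nu_\varepsilon')$ changes $\mathbb W_d$ by $o(\varepsilon^{2/d})$. Applying (2.2) to $\nu_\varepsilon-\nu_\varepsilon'$ and letting $\varepsilon\to0$, we get
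$$\sum t_ig_i\le c+c\sum K(4P_i)t_i^2,$$
with $c$ independent of $k$ and of the $t_i$. Hence $\sum g_i^2/K(4P_i)\le c$. With $s:=2p_0/(p_0+1)>1$, Hölder's inequality gives
$$4^{-k}\sum(2^kg_i)^s\le c\Big(4^{-k}\sum K(4P_i)^{p_0}\Big)^{1-s/2}.$$
By Lemma 2.3(1), the discrete gradients of $f^k$ are bounded in $L^s$ along a subsequence. Thus $f\in W^{1,s}$ in the interior of $S$. ∎

**Lemma 3.5.** *Along this subsequence, $\alpha\,\mathcal E_0(f)\le\liminf F_\varepsilon(f_\varepsilon)$.*

*Proof.* We may assume that the lower limit is a limit and that $(e_\varepsilon f_\varepsilon)\mu_0$ converges weakly to a measure $\mathfrak m$. The measure $|\nabla f|^2\mathrm dx$ is conformally invariant. So it suffices to show, in each chart, that the absolutely continuous part of $\mathfrak m$ has density at least $\alpha\phi_0^2|\nabla f|^2$.

At almost every $x_0$, the measure $\mathfrak m$ is differentiable and $f$ is differentiable in the $L^1$ sense. Fix such a point with $a:=|\nabla f(x_0)|>0$. Take chart squares $S\ni x_0$ with $r:=r_S\to0$ and $e_S\to\nabla f(x_0)/a$. Put
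$$\ell:=\ell_S,\qquad\tilde f_\varepsilon:=\ell(x_0)+(f_\varepsilon-f(x_0))/a .$$
For $\eta\in(0,\frac1{10})$, let $B_\varepsilon$ be the set of $x\in S$ at which $\mathrm{dist}(x,S^c)<5\eta r$ or $|\tilde f_\varepsilon(x)-\ell(x)|>\eta r$. By (3.6) and Markov's inequality,
$$\limsup_{\varepsilon\to0}\theta_\varepsilon(B_\varepsilon)\le c\eta r^2+o(r^2).\tag{3.7}$$

Let $\varphi:=(4\eta r)\wedge\mathrm{dist}(\cdot,S^c)$, and define
$$u_\varepsilon:=\mathrm{median}\{\ell-\varphi,\ \tilde f_\varepsilon-2\eta r,\ \ell\}.$$
Then $w=\ell-u_\varepsilon$ is a competitor for $\bar Y_S$. An increment of a median is at most the largest of the three increments, so
$$u_\varepsilon(y)-u_\varepsilon(x)\le(\tilde f_\varepsilon(y)-\tilde f_\varepsilon(x))\vee2|x-y| .$$
If $x\in S\setminus B_\varepsilon$ and $|y-x|\le\eta r$, then $u_\varepsilon(x)=\tilde f_\varepsilon(x)-2\eta r\ge(\ell-\varphi)(y)$. In this case we have the better bound
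$$u_\varepsilon(y)-u_\varepsilon(x)\le(\tilde f_\varepsilon(y)-\tilde f_\varepsilon(x))^+ .$$

For small $\varepsilon$, only points with $|y-x|\le\eta r$ matter in the cell problem. Since $a^2e_{a\varepsilon}\tilde f_\varepsilon=e_\varepsilon f_\varepsilon$, Lemma 2.4(3) gives
$$a^2|S|\,\bar Y_S(a\varepsilon)\le\int_Se_\varepsilon f_\varepsilon\,\mathrm d\mu+c_a\theta_\varepsilon(B_\varepsilon).$$
The upper limit of the integral is at most $\mathfrak m(S)/\min_S\phi_0^2$. Divide by $|S|$ and let $\varepsilon\to0$, $r\to0$ and $\eta\to0$, in this order. The claim follows from (2.6) and (3.7). ∎

*Proof of Proposition 3.1(2).* Let $\sigma:=v\mu_0$, and take a sequence $\varepsilon\to0$ realizing the upper limit. Choose $f_\varepsilon$ within $\varepsilon$ of the supremum in (2.2), normalized by $\theta_\varepsilon(f_\varepsilon|B_0)=0$. Then $F_\varepsilon(f_\varepsilon)\le\sigma(f_\varepsilon)+\varepsilon$. On the other hand, (2.2) and (3.1) applied to $2\sigma$ give $2\sigma(f_\varepsilon)\le F_\varepsilon(f_\varepsilon)+c$. So (3.4) holds. Let $f$ be the limit from Lemma 3.4. By Lemma 3.5, $\mathcal E_0(f)<\infty$.

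Let $\sigma_n=v_n\mathrm dx$ be mollifications of $\sigma$, obtained by averaging over small translations or rotations. They have mass zero and form a tame family, so $\|\sigma_n-\sigma\|_*\to0$. Since $\sigma$ has finite logarithmic energy, they also converge in $H^{-1}$. The Poincaré inequality on a smooth subdomain where $\phi_0$ is bounded below then gives $\|\sigma_n-\sigma\|_{-1}\to0$.

Apply (3.5) to $\sigma-v_n\theta_\varepsilon+\theta_\varepsilon(v_n)\theta_\varepsilon(\cdot|B_0)$. By (2.8) and (3.6),
$$\limsup\sigma(f_\varepsilon)\le\sigma_n(f)+c\|\sigma-\sigma_n\|_* .$$

Moreover, $\sigma_n(f)\le\|\sigma_n\|_{-1}\mathcal E_0(f)^{1/2}$. To see this, truncate $f$, cut it off near $\partial M$, and mollify. A cutoff at distance $r$ has $\mathcal E_0$-energy $O(r)$, because $\phi_0\le c\rho_\partial$. With Lemma 3.5 we conclude that
$$\limsup\{\sigma(f_\varepsilon)-F_\varepsilon(f_\varepsilon)\}\le\frac{\|\sigma_n\|_{-1}^2}{4\alpha}+c\|\sigma-\sigma_n\|_* .$$
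Let $n\to\infty$. ∎

## 4 Lower bound estimate

**Proposition 4.1.** *We have $\alpha>0$. Every bounded $v$ with $\mu_0(v)=0$ satisfies*
$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\mathcal T((1+\varepsilon v)\mu_0,\mu_0)\ge\frac1{4\alpha}\|v\mu_0\|_{-1}^2 .$$

The test functions in (2.2) are smooth functions corrected by almost minimizers of the cell problem.

**Lemma 4.2.** *For $u\in C_c^\infty(M^\circ)$ there is $c>0$ such that, for each $\eta\in(0,\frac12)$, there exist $f_\varepsilon\in C(M)$ with*
$$\|f_\varepsilon-u\|_\infty\le c\eta,\qquad\limsup_{\varepsilon\to0}F_\varepsilon(f_\varepsilon)\le\alpha\,\mathcal E_0(u)+c\eta .$$

*Proof.* Let $E\subset M^\circ$ be a compact neighbourhood of $\mathrm{supp}\,u$ whose boundary has zero area. By Vitali's covering theorem and (2.6), we can cover $E$, up to area $\eta$, by finitely many disjoint chart squares $S_i\subset E$ with the following properties. For some numbers $a_i\in(0,c]$, in the chart coordinates,
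$$r_{S_i}\le\eta,\qquad\sup_{3S_i}|\nabla u-a_ie_{S_i}|\le\eta,\qquad\mathrm{osc}_{S_i}\phi_0^2\le\eta,\qquad\limsup_{\varepsilon\to0}\bar Y_{S_i}(\varepsilon)\le\alpha+\eta .$$

Put $b_i:=a_i/(1-\eta)$. Let $w_i$ be a competitor whose value is within $\eta$ of $\bar Y_{S_i}(b_i\varepsilon)$, and set
$$f_\varepsilon:=u-\sum_ia_iw_i .$$
Then $u-c\eta\le f_\varepsilon\le u$. For $x\in S_i$ and small $\varepsilon$, only points $y\in3S_i$ matter in $e_\varepsilon f_\varepsilon(x)$. Since all the $w_i$ are nonnegative, such points satisfy
$$f_\varepsilon(y)-f_\varepsilon(x)\le(1-\eta)b_i\big\{(\ell_{S_i}-w_i)(y)-(\ell_{S_i}-w_i)(x)\big\}+\eta|x-y| .$$
Split $D^d$ as $(1-\eta)D^d+\eta D^d$. By Lemma 2.4(3),
$$\int_{S_i}e_\varepsilon f_\varepsilon\,\mathrm d\mu\le(1-\eta)b_i^2|S_i|\big(\bar Y_{S_i}(b_i\varepsilon)+\eta\big)+c\eta\,\theta_\varepsilon(S_i).$$
Outside the squares we have $f_\varepsilon=u$. There, for small $\varepsilon$, $e_\varepsilon f_\varepsilon\le e_\varepsilon u\le1_E\Lambda_\varepsilon^c$. By Lemma 2.4, this region contributes at most $c\eta$ in the limit. Multiplying the last display by $\max_{S_i}\phi_0^2$ and summing over $i$ completes the proof. ∎

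*Proof of Proposition 4.1.* By (2.2) and Lemma 4.2, the lower limit is at least
$$\sup_{u\in C_c^\infty(M^\circ)}\{\mu_0(vu)-\alpha\mathcal E_0(u)\}.$$
By (3.1), the lower limit is finite. If $\alpha=0$, the supremum would be infinite for $v\ne0$. Hence $\alpha>0$, and the supremum equals $\|v\mu_0\|_{-1}^2/(4\alpha)$. ∎

## 5 Proofs of the theorems

Put $\kappa:=1/(4\alpha)$.

*Proof of Theorem 1.2.* In view of (2.9) and Propositions 3.1 and 4.1, it remains to remove the support condition in the upper bound. Choose uniformly bounded centred functions $v_n$, compactly supported in $M^\circ$, with $v_n\to v$ in $L^2(\mu_0)$. Then $\|v_n\mu_0\|_{-1}\to\|v\mu_0\|_{-1}$. For small $\varepsilon$, (3.1) gives
$$\varepsilon^{-2}\mathcal T\big((1+\varepsilon v)\mu_0,(1+\varepsilon v_n)\mu_0\big)\le c\|(v-v_n)\mu_0\|_*^2 .$$
The right side tends to zero as $n\to\infty$, by (2.8). The triangle inequality finishes the proof. ∎

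*Proof of Theorem 1.1.* For the uniformity in $T$, it suffices to treat an arbitrary choice of $T=T(t)\ge t$.

(a) *Reduction to the stationary process.* As in [27], we discard short time intervals. Fix $\eta>0$, and put
$$s:=t-2\eta,\qquad\mu_t':=\frac1s\int_\eta^{t-\eta}\delta_{X_r}\,\mathrm dr.$$
By (2.1), $t\,\mathcal T(\mu_t,\mu_t')\le c\eta$. Since $\eta$ is arbitrary, the triangle inequality reduces (1) and (2) to the same statements for $s\,\mathcal T(\mu_t',\mu_0)$.

Let $X^0$ be the stationary process with semigroup $P_r^0$, and write $\mathbb P^0$ for its law. By the Markov property, the law $\mathbb Q_t$ of $(X_{\eta+r})_{r\le s}$ under $\mathbb P^\nu(\cdot|T<\tau)$ has the following density with respect to $\mathbb P^0$:
$$\frac{a(X_0^0)\,b(X_s^0)}{\mu_0(aP_s^0b)},\qquad a:=\frac{\mathrm d(\nu P_\eta^D)}{\mathrm d(\phi_0\mu)},\qquad b:=P^0_{T-t+\eta}\phi_0^{-1}.$$
For $f\ge0$, absolute continuity and Lemma 2.5 give
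$$\nu(P^D_\eta f)\le\|P^D_{\eta/2}f\|_{L^\infty(\mu)}\le c_\eta\,\mu(\phi_0f).$$
So $a$ is bounded. By the same lemma, $b$ is bounded uniformly in $t$ and $T$. Also $\mu_0(a)>0$ and $\mu_0(b)=\mu(\phi_0)$. By the spectral gap, the densities are therefore uniformly bounded for large $t$.

(b) *Fluctuations.* From now on we regard $\mu_t'$ as a function of $(X^0_r)_{r\le s}$. Put
$$\sigma_t:=\sqrt s\,(\mu_t'-\mu_0),\qquad\Psi_m:=\sigma_t(\hat\phi_m),\qquad\sigma_t^N:=\sum_{m=1}^N\Psi_m\hat\phi_m\,\mu_0 .$$
Under $\mathbb P^0$, the central limit theorem for reversible processes [17] shows that $(\Psi_m)_{1\le m\le N}$ converges in law, with second moments, to $(\sqrt{2/(\lambda_m-\lambda_0)}\,\xi_m)_{1\le m\le N}$.

The convergence in law also holds under $\mathbb Q_t$. Indeed, deleting time intervals of length $s^{1/4}$ at both ends changes $\Psi_m$ by $o(1)$. By Lemma 2.5 and the spectral gap, the density of the remaining piece of the path tends uniformly to $1$.

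For a cell $C$, the quantity $(\sigma_t-\sigma_t^N)(C)$ is $s^{-1/2}$ times the time integral along $X^0$ of $\sum_{m>N}\mu_0(1_C\hat\phi_m)\hat\phi_m$. Hence
$$\mathbb E^0\big[(\sigma_t-\sigma_t^N)(C)^2\big]\le2\sum_{m>N}\frac{\mu_0(1_C\hat\phi_m)^2}{\lambda_m-\lambda_0}.$$
By (2.7) and dominated convergence,
$$\lim_{N\to\infty}\sup_t\mathbb E^0\|\sigma_t-\sigma_t^N\|_*^2=0.\tag{5.1}$$
Each $\Psi_m^2$ is uniformly integrable as $t\to\infty$, since it converges in law with converging means. By (5.1), so is $\|\sigma_t\|_*^2$. As the densities in (a) are bounded, this uniform integrability and (5.1) also hold under $\mathbb Q_t$ for large $t$.

(c) *Proof of (1) and (2).* Let $\varepsilon:=s^{-1/2}$. By (3.1), the functions
$$z\mapsto\varepsilon^{-2/d}\,\mathbb W_d\Big(\Big(1+\varepsilon\sum_{m=1}^Nz_m\hat\phi_m\Big)\mu_0,\ \mu_0\Big)$$
are equicontinuous on each compact subset of $\mathbb R^N$ for small $\varepsilon$. Thus the convergence in Theorem 1.2 is locally uniform in $z$.

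With $\mathbb Q_t$-probability tending to one, $\mu_0+\varepsilon\sigma_t^N\ge\mu_0/2$. On this event, (3.1) gives
$$\big|s^{1/d}\mathbb W_d(\mu_t',\mu_0)-s^{1/d}\mathbb W_d(\mu_0+\varepsilon\sigma^N_t,\mu_0)\big|\le c\|\sigma_t-\sigma_t^N\|_*^{2/d}.$$
By (b) and the locally uniform convergence,
$$s\,\mathcal T(\mu_0+\varepsilon\sigma_t^N,\mu_0)\ \longrightarrow\ \kappa\sum_{m=1}^N\frac{2\xi_m^2}{(\lambda_m-\lambda_0)^2}\quad\text{in law}.$$
Letting $N\to\infty$ and using (5.1) proves (2). By (3.1) again, $s\,\mathcal T(\mu_t',\mu_0)\le c\|\sigma_t\|_*^2$, which is uniformly integrable. So the means converge, and (1) follows.

(d) *Proof of (3).* Let $\Theta\in(0,\infty)$ be the limit in (1). For $\eta>0$, the metric $D':=D\wedge\eta$ also satisfies (2.5). Hence (1) holds for its cost $\mathcal T'$, with the same limit $\Theta$.

If $p<d$, then $D^p\ge\eta^{p-d}(D')^d$. The lower limit in (3) is therefore at least $\eta^{p-d}\Theta$, and we let $\eta\to0$.

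If $p>d$, let $\pi$ be optimal for $\mathcal T(\mu_t,\mu_0)$. Then
$$(1-2^{-d})\int_{\{D>2\eta\}}D^d\,\mathrm d\pi\le\int\big(D^d-(D')^d\big)\,\mathrm d\pi\le(\mathcal T-\mathcal T')(\mu_t,\mu_0).$$
Consequently,
$$\mathbb W_p(\mu_t,\mu_0)^p\le(2\eta)^{p-d}\mathcal T(\mu_t,\mu_0)+c\,(\mathcal T-\mathcal T')(\mu_t,\mu_0).$$
The last term has conditional expectation $o(1/t)$. So the upper limit in (3) is at most $(2\eta)^{p-d}\Theta$, and we again let $\eta\to0$. ∎

## References

[1] L. Ambrosio, F. Stra, D. Trevisan, *A PDE approach to a 2-dimensional matching problem*, Probab. Theory Related Fields 173 (2019).

[2] M. Ang, H. Falconet, X. Sun, *Volume of metric balls in Liouville quantum gravity*, Electron. J. Probab. 25 (2020).

[3] N. Berestycki, *Diffusion in planar Liouville quantum gravity*, Ann. Inst. H. Poincaré Probab. Statist. 51 (2015).

[4] K. L. Chung, Z. Zhao, *From Brownian Motion to Schrödinger's Equation*, Springer, 1995.

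[5] G. Dal Maso, L. Modica, *Nonlinear stochastic homogenization and ergodic theory*, J. Reine Angew. Math. 368 (1986).

[6] S. Dereich, M. Scheutzow, R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).

[7] C. Devlin VI, *The coordinate change formula for the Liouville quantum gravity metric holds for all conformal maps simultaneously*, arXiv:2603.04640.

[8] J. Dubédat, H. Falconet, E. Gwynne, J. Pfeffer, X. Sun, *Weak LQG metrics and Liouville first passage percolation*, Probab. Theory Related Fields 178 (2020).

[9] B. Duplantier, J. Miller, S. Sheffield, *Liouville quantum gravity as a mating of trees*, Astérisque 427 (2021).

[10] B. Duplantier, S. Sheffield, *Liouville quantum gravity and KPZ*, Invent. Math. 185 (2011).

[11] I. Fonseca, S. Müller, *Quasi-convex integrands and lower semicontinuity in $L^1$*, SIAM J. Math. Anal. 23 (1992).

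[12] C. Garban, R. Rhodes, V. Vargas, *Liouville Brownian motion*, Ann. Probab. 44 (2016).

[13] C. Garban, R. Rhodes, V. Vargas, *On the heat kernel and the Dirichlet form of Liouville Brownian motion*, Electron. J. Probab. 19 (2014).

[14] E. Gwynne, J. Miller, *Existence and uniqueness of the Liouville quantum gravity metric for $\gamma\in(0,2)$*, Invent. Math. 223 (2021).

[15] E. Gwynne, J. Miller, S. Sheffield, *The Tutte embedding of the Poisson–Voronoi tessellation of the Brownian disk converges to $\sqrt{8/3}$-Liouville quantum gravity*, Comm. Math. Phys. 374 (2020).

[16] E. Gwynne, J. Miller, S. Sheffield, *An invariance principle for ergodic scale-free random environments*, Acta Math. 228 (2022).

[17] C. Kipnis, S. R. S. Varadhan, *Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions*, Comm. Math. Phys. 104 (1986).

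[18] M. Ledoux, *On optimal matching of Gaussian samples*, Zap. Nauchn. Sem. POMI 457 (2017).

[19] M. Mariani, D. Trevisan, *Wasserstein asymptotics for Brownian motion on the flat torus and Brownian interlacements*, arXiv:2307.10325.

[20] J. Miller, S. Sheffield, *Liouville quantum gravity and the Brownian map*, II: Ann. Probab. 49 (2021); III: Probab. Theory Related Fields 179 (2021).

[21] O. Nerman, *On the convergence of supercritical general (C-M-J) branching processes*, Z. Wahrsch. Verw. Gebiete 57 (1981).

[22] F. Otto, C. Villani, *Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality*, J. Funct. Anal. 173 (2000).

[23] R. Peyre, *Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance*, ESAIM Control Optim. Calc. Var. 24 (2018).

[24] R. Rhodes, V. Vargas, *Gaussian multiplicative chaos and applications: a review*, Probab. Surv. 11 (2014).

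[25] S. Sheffield, M. Wang, *Field-measure correspondence in Liouville quantum gravity almost surely commutes with all conformal maps simultaneously*, arXiv:1605.06171.

[26] D. Trevisan, F.-Y. Wang, J.-X. Zhu, *Wasserstein asymptotics for empirical measures of diffusions on four dimensional closed manifolds*, arXiv:2410.21981.

[27] F.-Y. Wang, *Convergence in Wasserstein distance for empirical measures of Dirichlet diffusion processes on manifolds*, arXiv:2005.09290.

[28] F.-Y. Wang, *Asymptotics in Wasserstein distance for empirical measures of Markov processes*, arXiv:2411.12996.

[29] F.-Y. Wang, J.-X. Zhu, *Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds*, Ann. Inst. H. Poincaré Probab. Statist. 59 (2023).
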